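\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\X}{{\sf X}}
\newcommand{\E}{{\sf E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LV}{L_\infty^V}
\newcommand{\MV}{\mathcal{M}_1^V}
\newcommand{\hP}{\widehat P}
\newcommand{\hQ}{\widehat Q}
\newcommand{\cf}{\check f}
\newcommand{\cmu}{\check\mu}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A Short Proof of the Multiplicative Mean Ergodic Theorem\\
for Geometrically Ergodic Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $S_n$ be the partial sums of a bounded function of a geometrically
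ergodic Markov chain. Kontoyiannis and Meyn showed that the mean of
$\exp(\alpha S_n)$, suitably normalized, converges exponentially fast for
complex $\alpha$ near a real interval given explicitly by the drift
condition. This paper makes two contributions to that theorem.
\begin{description}
\item\textit{A direct proof}:
The spectral gap is derived from the drift condition by a maximum principle
and the equality case of the triangle inequality. No ergodic theorem is
assumed, and no renewal, coupling or quasi-compactness argument is used.
\item\textit{The range of the parameter}:
The interval originally stated is too long for some values of the drift
constants, and for these we give a counterexample. For all other values our
proof covers the stated interval.
\end{description}
\end{abstract}

\section{Introduction}

Let $\bPhi=\{\Phi(n):n\ge0\}$ be a Markov chain with transition kernel $P$
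on a general state space $\X$. Given a function $F:\X\to[-1,1]$ with
steady-state mean zero, write
\[
S_n=\sum_{i=0}^{n-1}F(\Phi(i)),\qquad n\ge1 .
\]
We study $\E_x[\exp(\alpha S_n)]$ for large $n$ and complex $\alpha$.

\subsection{Multiplicative Ergodic Theory}

The kernel $\hP_\alpha(x,dy)=e^{\alpha F(x)}P(x,dy)$ satisfies
$\hP_\alpha^ng(x)=\E_x[\exp(\alpha S_n)g(\Phi(n))]$. For a finite,
irreducible, aperiodic chain and real $\alpha$, the Perron--Frobenius theorem
therefore gives
\begin{equation}\label{e:limit}
\E_x[\exp(\alpha S_n-n\Lambda(\alpha))]\to\cf_\alpha(x),\qquad n\to\infty,
\end{equation}
exponentially fast, where $e^{\Lambda(\alpha)}$ is the leading eigenvalue of
$\hP_\alpha$ and $\cf_\alpha$ is an eigenfunction.

The central result of Kontoyiannis and Meyn \cite[Theorem~4.1]{KM} extends
\eqref{e:limit} to chains that satisfy a drift inequality
$PV\le(1-\delta)V+bs$, with $s$ a small function. Their Edgeworth expansions
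and exact large deviations asymptotics are built on it. The theorem is stated
for $\alpha$ in a thin rectangle around $[-\bar a,\bar a]$, where
\begin{equation}\label{e:abar}
\bar a:=\frac{(e-1)\,\delta}{2b-\delta}.
\end{equation}

We give a short, self-contained proof. One correction to the statement is
unavoidable. Put
\begin{equation}\label{e:eta}
\eta:=\min\{\delta,\bar a\}.
\end{equation}
Theorem~\ref{t:main} establishes every conclusion of \cite[Theorem~4.1]{KM}
around $[-a_0,a_0]$, for any $a_0>0$ with $e^{a_0}(1-\eta)\le1$. Since
$e^{\bar a}(1-\bar a)\le1$, the choice $a_0=\bar a$ is allowed exactly when
\begin{equation}\label{e:ok}
e^{\bar a}(1-\delta)\le1 .
\end{equation}
This holds, for instance, if $2b\ge e-1+\delta$, and then $a_0$ may even be
taken larger than $\bar a$. When \eqref{e:ok} fails, the original statement is
false: Proposition~\ref{t:example} gives a chain for which $\hP_{\bar a}$ has
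no eigenfunction in the relevant space. Thus the theorem is proved here for
all pairs $(\delta,b)$ for which it is true.

\subsection{The Method}

Fix a real $\alpha=a$, and let $T$ be $\hP_a$ divided by its spectral radius.
The Hahn--Banach theorem supplies a positive functional $\mu$ with
$\mu T=\mu$. The whole problem is to show that $T$ has spectral radius less
than one on the kernel of $\mu$.

If it does not, there are unit vectors $g_j$ in that kernel with
$Tg_j-\zeta g_j\to0$ for some $|\zeta|=1$. Invariance of $\mu$ forces
near-equality in $|T^ng_j|\le T^n|g_j|$. As seen from one suitable initial
state, the phase of $g_j$ at time $n$ is then close to $\zeta^n$. If
$\zeta\ne1$, aperiodicity makes $g_j$ small almost everywhere. If $\zeta=1$,
the $g_j$ are almost nonnegative, and $\mu(g_j)=0$ does the same. A maximum
principle turns this into smallness in norm, which is a contradiction.

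Beyond measure theory and elementary complex analysis, we use only the
Hahn--Banach theorem and textbook spectral theory of bounded operators. As in
\cite{KM}, the rate in \eqref{e:limit} is not explicit. We do not revisit the
other results of that paper, such as the bounds along the imaginary axis and
the continuous-time analogs.

\subsection{Related Approaches}

\paragraph{A. Potential operators.}
The proof in \cite{KM} rests on Nummelin's theory of irreducible kernels
\cite{Num}. It passes through convergence parameters, minimal eigenfunctions,
potential operators, and a correspondence between the eigenvalue problems for
$P$ and for its resolvent. From it we keep one idea, that of subtracting the
minorizing kernel from the resolvent and bounding the remainder by the drift
inequality \cite[Proposition~4.10]{KM}. Here this is done in one step, in
Lemma~\ref{t:max}.

\paragraph{B. Perturbation of an ergodic chain.}
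Following Nagaev \cite{Nag,HH}, one can quote the $V$-uniform ergodic theorem
\cite{MT,HM} and apply perturbation theory \cite{Kato} at $\alpha=0$; see
\cite[Section~3]{LZ} for a recent instance. This is quick, but the
neighborhood it yields depends on the chain's rate of convergence, which
$\delta$ and $b$ do not control. We use the same perturbation argument, at
every point of the real interval. The $V$-uniform ergodic theorem comes out as
the case $\alpha=0$.

\paragraph{C. Quasi-compactness and contraction.}
The closest results that reach beyond small perturbations are the bounds on
essential spectral radii of dominated kernels due to Wu \cite{Wu}, Hennion
\cite{Hen} and Villemonais \cite{Vil}. Our condition \eqref{e:star} plays the
role of their requirement that the essential spectral radius be less than the
spectral radius. That route needs a compactness theorem for products of
kernels, followed by a separate analysis of the peripheral eigenvalues. Our
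argument needs no compactness theorem, because it never has to make the
approximate eigenfunctions converge to an eigenfunction. The non-conservative
Harris theorem of \cite{BCGM} gives explicit rates, but asks for a fixed-time
minorization and a comparison of masses that would first have to be derived
from the present hypotheses.

\paragraph{D. Positive operators.}
Lemma~\ref{t:krein} is a classical theorem of Krein \cite{KR}, whose proof we
include. The use of equality in the triangle inequality goes back to Wielandt
\cite{Wie}. Its extension to approximate eigenvectors underlies the ultrapower
proof of the Niiro--Sawashima theorem by Lotz and Schaefer \cite{LS}. A broad
modern account, with maximum principles in a leading role, is \cite{FGM}. Our
contribution is to combine these ideas with Lemma~\ref{t:max} and to run the
argument from a single initial state, where the definition of aperiodicity
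applies directly.

\paragraph{Organization.}
Section~\ref{s:erg} gives the assumptions and the maximum principle, and
Section~\ref{s:gpe} constructs $\mu$. The theorem is stated and proved in
Section~\ref{s:main}. Section~\ref{s:ex} contains the counterexample.

\section{Ergodicity}\label{s:erg}

\subsection{Irreducibility and Drift}

Throughout, $\kappa:=e-1$, and the \emph{resolvent} of $P$ is the Markov
kernel
\[
R:=\kappa\sum_{n=0}^\infty e^{-n-1}P^n .
\]
The definitions are those of \cite{KM}. The chain is
\emph{$\psi$-irreducible} if $R(x,B)>0$ for all $x$ whenever $\psi(B)>0$. The
measure $\psi$ is taken maximal, so any other measure with this property is
absolutely continuous with respect to it. The chain is \emph{aperiodic} if,
for each such $B$ and each $x$, we have $P^n(x,B)>0$ for all large $n$. The
drift condition asks for measurable functions $V:\X\to[1,\infty)$ and
$s:\X\to(0,1]$, a probability measure $\nu$, and constants $\delta>0$,
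$b<\infty$, such that
\begin{equation}\tag{V4}
PV\le(1-\delta)V+bs,\qquad R\ge s\otimes\nu ,
\end{equation}
where $(s\otimes\nu)(x,dy)=s(x)\nu(dy)$. Our standing assumptions are the
hypotheses of \cite[Theorem~4.1]{KM}:
\begin{description}
\item[(A1)] $\bPhi$ is $\psi$-irreducible and aperiodic, (V4) holds, and the
invariant probability measure $\pi$ satisfies $\pi(V^2)<\infty$.
\item[(A2)] $F:\X\to[-1,1]$ is measurable, $\pi(F)=0$, and
$\sigma^2:=\lim_n n^{-1}\Var_x(S_n)>0$.
\end{description}

Let $\LV$ be the Banach space of measurable $g:\X\to\C$ with
$\|g\|_V:=\sup_x|g(x)|/V(x)<\infty$. The operator norm on $\LV$ is also
written $\|\cdot\|_V$. Let $\MV$ be the Banach space of complex measures $m$
with $|m|(V)<\infty$. Its norm $|m|(V)$ equals the norm of $m$ as a functional
on $\LV$.

We record three immediate consequences of (A1). First, integrating (V4)
against $\pi$ gives $b\ge\delta$, so $\bar a$ and $\eta$ are positive. Second,
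$P^nV\le V+nb$. Hence the series for $R$ converges in operator norm,
$R(eI-P)=\kappa I$, and $\nu(V)<\infty$. Third, since $s>0$, we have
$\nu\ll R(x,\cdot)$ for every $x$, and so $\nu\ll\psi$. Aperiodicity then
gives, for any state $x$ and measurable set $B$,
\begin{equation}\label{e:aper}
P^n(x,B)=0\ \text{ for infinitely many } n
\quad\Longrightarrow\quad \nu(B)=0 .
\end{equation}

\subsection{A Maximum Principle}

The following estimate is the source of the constant $\bar a$.

\begin{lemma}[Maximum Principle]\label{t:max}
For each $t>1-\eta$ there is a constant $C$ with the following property. If
$u\in\LV$ is nonnegative, $\epsilon\ge0$, and $tu\le Pu+\epsilon V$, then
\[
\|u\|_V\le C\,(\nu(u)+\epsilon).
\]
\end{lemma}

\begin{proof}
We may assume that $t\le1$. If $2b-\delta<\kappa$, then $\eta=\delta$, and
raising $b$ to $(\kappa+\delta)/2$ preserves both (V4) and $\eta$. So we may
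also assume that $2b-\delta\ge\kappa$, and hence
$\eta=\kappa\delta/(2b-\delta)$. Define
\[
W:=(\kappa+\delta)(V-1)+b(2-s),\qquad
U:=\kappa(V-1)+2b-\delta=W+bs-\delta V .
\]
Then $W\ge b$, the ratio $W/V$ is bounded above and away from zero, and
$U\le(2b-\delta)V$. Condition (V4) gives $\kappa W\le(eI-P)U$, so $RW\le U$.
The nonnegative kernel $N:=R-s\otimes\nu$ therefore satisfies both
\[
NW\le U-bs=W-\delta V
\qquad\text{and}\qquad
NW\le(2b-\delta)V .
\]
Adding $\eta$ times the second inequality to $\kappa$ times the first gives
\begin{equation}\label{e:N}
(\kappa+\eta)\,NW\le\kappa W .
\end{equation}
The hypothesis on $u$ reads $(eI-P)u\le(e-t)u+\epsilon V$. Applying $R$,
\[
\kappa u\le(e-t)\,Nu+(e-t)\,\nu(u)\,s+\epsilon RV .
\]
In the equivalent norm $\|u\|_W=\sup_x u(x)/W(x)$, this and \eqref{e:N} yield
\[
\|u\|_W\le\frac{e-t}{\kappa+\eta}\,\|u\|_W+C'(\nu(u)+\epsilon)
\]
for a constant $C'$. Since $t>1-\eta$, we have $e-t<\kappa+\eta$, and the
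result follows.
\end{proof}

\section{The Principal Eigenvalue}\label{s:gpe}

Fix a real number $a$, and let $\xi_a$ be the spectral radius of $\hP_a$ on
$\LV$. By Jensen's inequality,
$1\le\E_\pi[\exp(aS_n)]\le\pi(V)\|\hP_a^n\|_V$, so
\begin{equation}\label{e:jensen}
\xi_a\ge1 .
\end{equation}
The positive operator $T:=\xi_a^{-1}\hP_a$ has spectral radius one, and
\begin{equation}\label{e:compare}
\xi_ae^{-|a|}\,T\ \le\ P\ \le\ \xi_ae^{|a|}\,T .
\end{equation}

\begin{lemma}[An Invariant Functional]\label{t:krein}
There is a bounded linear functional $\mu$ on $\LV$, nonnegative on
nonnegative functions, with $\mu(V)=1$ and $\mu T=\mu$.
\end{lemma}

\begin{proof}
We work with real functions, and extend $\mu$ by linearity at the end. Suppose
that $g-Tg\ge V$ for some $g\in\LV$. Then $(zI-T)g\ge V/2$ for some $z>1$, and
applying $\sum_{n\ge0}z^{-n-1}T^n$ gives $g\ge V/(2z)$. Thus $g$ is comparable
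to $V$, and $Tg\le g-V\le(1-1/\|g\|_V)\,g$. This is impossible, as $T$ has
spectral radius one.

So the range of $I-T$ does not meet the open convex cone
$\{u:\inf_x u(x)/V(x)>0\}$. By the Hahn--Banach separation theorem, some
bounded functional vanishes on the range and is strictly positive on the cone.
It is nonnegative on the closure of the cone, and it remains to normalize it.
\end{proof}

We do not yet know that $\mu$ is countably additive, and this will not be
needed. The size of $a$ enters only through the condition
\begin{equation}\label{e:star}
\xi_a>e^{|a|}(1-\eta).
\end{equation}
In what follows, $o(1)$ denotes a sequence of constants tending to zero as
$j\to\infty$.

\begin{lemma}\label{t:null}
Suppose that \eqref{e:star} holds. Then $\mu(\one)\ge\mu(s)>0$, and for every
bounded sequence $\{u_j\}$ of nonnegative functions in $\LV$:
\begin{description}
\item[(i)] If $\mu(u_j)\to0$, then $\nu(u_j)\to0$.
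\item[(ii)] If $\nu(u_j)\to0$ and $u_j\le Tu_j+o(1)V$, then $\|u_j\|_V\to0$.
\end{description}
\end{lemma}

\begin{proof}
Put $t=\xi_ae^{-|a|}$, so that $t>1-\eta\ge1-\delta$. By \eqref{e:compare} and
(V4),
\[
t=t\mu(TV)\le\mu(PV)\le1-\delta+b\mu(s),
\]
whence $\mu(s)>0$. For (i), \eqref{e:compare} gives
$\mu(P^nu_j)\le(\xi_ae^{|a|})^n\mu(u_j)\to0$ for each $n$. The series for $R$
converges in norm, so $\mu(s)\nu(u_j)\le\mu(Ru_j)\to0$. For (ii),
\eqref{e:compare} gives $tu_j\le Pu_j+o(1)V$, and Lemma~\ref{t:max} applies.
\end{proof}

\section{Spectral Gap and the Multiplicative Mean Ergodic Theorem}
\label{s:main}

Let $\mathcal S_\alpha$ denote the spectrum of $\hP_\alpha$ on $\LV$. The
proof of the main theorem is a standard perturbation argument. Its input is
the spectral gap for real $\alpha$, which is proved in
Proposition~\ref{t:gap} using only the three lemmas above.

\begin{theorem}[Multiplicative Mean Ergodic Theorem]\label{t:main}
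Assume (A1) and (A2), and let $a_0>0$ satisfy $e^{a_0}(1-\eta)\le1$. Under
\eqref{e:ok} one may take $a_0=\bar a$. There are positive constants
$\bar\omega,\delta_0,b_0,B_0$ such that the following hold for every $\alpha$
in
\[
\Omega:=\{a+i\omega:\ |a|\le a_0,\ |\omega|\le\bar\omega\}.
\]
\begin{description}
\item[(i)] $\hP_\alpha$ has a nonzero eigenvalue $\lambda_\alpha$ that is
maximal and isolated,
\[
\mathcal S_\alpha\cap\{z:|z|\ge|\lambda_\alpha|-\delta_0\}=\{\lambda_\alpha\},
\]
and $\Lambda(\alpha):=\log\lambda_\alpha$ is analytic on $\Omega$.
\item[(ii)] There are $\cf_\alpha\in\LV$ and $\cmu_\alpha\in\MV$ with
\[
\hP_\alpha\cf_\alpha=\lambda_\alpha\cf_\alpha,\qquad
\cmu_\alpha\hP_\alpha=\lambda_\alpha\cmu_\alpha,\qquad
\cmu_\alpha(\cf_\alpha)=\cmu_\alpha(\X)=1 .
\]
\item[(iii)] For all $x\in\X$, $n\ge1$ and $g\in\LV$,
\begin{align}
\bigl|\E_x[\exp(\alpha S_n-n\Lambda(\alpha))g(\Phi(n))]
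 -\cmu_\alpha(g)\cf_\alpha(x)\bigr|
 &\le B_0\|g\|_VV(x)e^{-b_0n},\label{e:mmet1}\\
\bigl|\E_x[\exp(\alpha S_n-n\Lambda(\alpha))]-\cf_\alpha(x)\bigr|
 &\le B_0|\alpha|V(x)e^{-b_0n}.\label{e:mmet2}
\end{align}
\end{description}
\end{theorem}

\begin{proof}
Suppose first that \eqref{e:star} holds for all $|a|\le a_0$. By
\eqref{e:jensen} this is automatic if $e^{a_0}(1-\eta)<1$. The case of
equality is treated last.

\smallskip\noindent\emph{Perturbation.}
Fix $a\in[-a_0,a_0]$. By Proposition~\ref{t:gap}, $\xi_a$ is a simple
eigenvalue of $\hP_a$ with spectral projection $h\otimes\mu$, and the rest of
the spectrum lies in $\{|z|<\tau\}$ for some $\tau<\xi_a$. Choose
$\tau'\in(\tau,\xi_a)$ and let $D=\{|z-\xi_a|<\xi_a-\tau'\}$. The inverse
$(zI-\hP_a)^{-1}$ is bounded on the closed set $\{|z|\ge\tau\}\setminus D$,
and $\alpha\mapsto\hP_\alpha$ is entire in operator norm because $F$ is
bounded. By the Neumann series, $(zI-\hP_\alpha)^{-1}$ exists on the same set
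for $\alpha$ in an open disc $O_a$ around $a$. It is uniformly bounded there,
and analytic in $\alpha$. Hence the Riesz projection
\[
\hQ_\alpha:=\frac1{2\pi i}\oint_{\partial D}(zI-\hP_\alpha)^{-1}\,dz
\]
is analytic on $O_a$. It commutes with $\hP_\alpha$, and splits off the part
of the spectrum that lies in $D$ \cite[III.6.4, VII.1.3]{Kato}.

Projections at distance less than one have equal rank, and
$\hQ_a\one=\mu(\one)h\ne0$. After shrinking $O_a$, we may thus assume that
$\hQ_\alpha$ has rank one and that $\cf_\alpha:=\hQ_\alpha\one\ne0$. Then
$\mathcal S_\alpha\cap D$ is a single eigenvalue $\lambda_\alpha$. It has
$\re\lambda_\alpha>\tau'$, and it is analytic because
$\hP_\alpha\cf_\alpha=\lambda_\alpha\cf_\alpha$. Moreover,
\[
\hP_\alpha^n-\lambda_\alpha^n\hQ_\alpha
=\frac1{2\pi i}\oint_{|z|=\tau}z^n(zI-\hP_\alpha)^{-1}\,dz=O(\tau^n)
\]
in operator norm, uniformly on $O_a$.

Finitely many of the discs $O_a$ cover $[-a_0,a_0]$, and they cover $\Omega$
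if $\bar\omega$ is small. The definitions agree on overlaps, since
$\lambda_\alpha$ is the unique point of $\mathcal S_\alpha$ of largest
modulus. Let $\delta_0$ and $b_0$ be the least values of $\tau'-\tau$ and
$\log(\tau'/\tau)$ over these discs. We obtain (i), with the principal
logarithm, and for some constant $B$,
\begin{equation}\label{e:op}
\|\lambda_\alpha^{-n}\hP_\alpha^n-\hQ_\alpha\|_V\le Be^{-b_0n},
\qquad \alpha\in\Omega,\ n\ge1 .
\end{equation}

\smallskip\noindent\emph{The eigenmeasure and the two bounds.}
Write $\hQ_\alpha g=\cmu_\alpha(g)\cf_\alpha$, with $\cmu_\alpha$ a bounded
functional. The identities in (ii) follow from $\hQ_\alpha\one=\cf_\alpha$,
$\hQ_\alpha^2=\hQ_\alpha$ and
$\hQ_\alpha\hP_\alpha=\hP_\alpha\hQ_\alpha=\lambda_\alpha\hQ_\alpha$. Choose
$x$ with $\cf_\alpha(x)\ne0$. By \eqref{e:op}, $\cmu_\alpha$ is the norm limit
of the measures $\lambda_\alpha^{-n}\hP_\alpha^n(x,\cdot)/\cf_\alpha(x)$, so
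it belongs to $\MV$. The bound \eqref{e:mmet1} is a restatement of
\eqref{e:op}.

Since $1\le\|P^n\|_V\le1+nb$, we have $\lambda_0=1$ and
$\cf_0=\lim_nP^n\one=\one$. By analyticity,
$\|\one-\cf_\alpha\|_V=O(|\alpha|)$ on $\Omega$. Now \eqref{e:mmet2} follows
from \eqref{e:op} and the identity
\[
\lambda_\alpha^{-n}\hP_\alpha^n\one-\cf_\alpha
=(\lambda_\alpha^{-n}\hP_\alpha^n-\hQ_\alpha)(\one-\cf_\alpha).
\]

\smallskip\noindent\emph{The case $e^{a_0}(1-\eta)=1$.}
Here \eqref{e:star} is in doubt only at $a=\pm a_0$, where it says that
$\xi_{\pm a_0}>1$. The theorem is already proved for smaller values of $a_0$.
So for fixed $x$, \eqref{e:mmet2} shows that
$n^{-1}\log\E_x[\exp(\alpha S_n)]\to\Lambda(\alpha)$ uniformly on a complex
neighborhood of zero. Differentiating twice gives $\Lambda''(0)=\sigma^2>0$.
Also $\Lambda(a)=\log\xi_a\ge0=\Lambda(0)$ for small real $a$. Hence
$\Lambda(\pm a)>0$ for some small $a\in(0,a_0)$. By Jensen's inequality,
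\[
\|\hP_{\pm a_0}^n\|_VV(x)\ge\E_x[\exp(\pm a_0S_n)]
\ge\E_x[\exp(\pm aS_n)]^{a_0/a},
\]
and therefore $\log\xi_{\pm a_0}\ge(a_0/a)\Lambda(\pm a)>0$.
\end{proof}

The condition $\sigma^2>0$ was used only in this boundary case, and
$\pi(V^2)<\infty$ was used only through $\pi(V)<\infty$.

\subsection{The Spectral Gap for Real Parameters}

We return to the notation of Section~\ref{s:gpe}. The closed hyperplane
$H:=\{g\in\LV:\mu(g)=0\}$ is invariant under $T$.

\begin{proposition}[Spectral Gap]\label{t:gap}
Suppose that \eqref{e:star} holds. Then the restriction of $T$ to $H$ has
spectral radius less than one, and $\LV=\C h\oplus H$ for a function $h$ with
$Th=h$ and $\mu(h)=1$.
\end{proposition}

\begin{proof}
The second assertion follows from the first: solve $(I-T)u=TV-V$ in $H$, and
put $h=V+u$.

Suppose the first assertion is false. Then the spectrum of $T$ on $H$ has a
boundary point $\zeta$ with $|\zeta|=1$. Boundary points of the spectrum are
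approximate eigenvalues, so there are functions $g_j$ with
\begin{equation}\label{e:approx}
\mu(g_j)=0,\qquad \|g_j\|_V=1,\qquad
\|T^ng_j-\zeta^ng_j\|_V\to0\quad\text{for each } n\ge0 .
\end{equation}
In particular, $|g_j|\le T|g_j|+o(1)V$. We will show that $\nu(|g_j|)\to0$
along a subsequence. By Lemma~\ref{t:null}(ii), this contradicts
$\|g_j\|_V=1$.

\smallskip\noindent\emph{Aligning the phases.}
Let $\theta_j=|g_j|/g_j$, with $\theta_j=1$ where $g_j=0$, and define
\[
d_{j,n}:=T^n|g_j|-\re\bigl(\zeta^{-n}\theta_j\,T^ng_j\bigr)\ \ge\ 0 .
\]
For fixed $n$, \eqref{e:approx} shows that $d_{j,n}$ differs from
$T^n|g_j|-|g_j|$ by a term that tends to zero in norm. As $\mu T=\mu$, we get
$\mu(d_{j,n})\to0$, and then $\nu(d_{j,n})\to0$ by Lemma~\ref{t:null}(i). Pass
to a subsequence along which $\nu(d_{j,n})\le2^{-j}$ for all $n\le j$. Then
$\nu$-almost every $x$ satisfies $\sum_jd_{j,n}(x)<\infty$ for all $n$.

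Fix one such $x$. Multiplying each $g_j$ by the constant $\theta_j(x)$
preserves \eqref{e:approx}, and afterwards
\[
d_{j,n}(x)=T^nv_{j,n}(x),\qquad\text{where}\quad
v_{j,n}:=|g_j|-\re(\zeta^{-n}g_j)\ge0 .
\]
Thus $\sum_jv_{j,n}$ is finite almost everywhere for $T^n(x,\cdot)$, a measure
equivalent to $P^n(x,\cdot)$. The sets
$B_n:=\{y:\lim_jv_{j,n}(y)=0\}$ therefore satisfy
\begin{equation}\label{e:B}
P^n(x,B_n)=1\quad\text{for all } n\ge0,
\qquad\qquad \nu\Bigl(\bigcup_{n\ge0}B_n\Bigr)=1,
\end{equation}
where the second equality holds because $\nu\ll R(x,\cdot)$.

\smallskip\noindent\emph{The case $\zeta\ne1$.}
Let $G:=\{y:g_j(y)\not\to0\}$, and fix $m$. Since
\[
\bigl(2-|\zeta^m+\zeta^n|\bigr)\,|g_j|\le v_{j,m}+v_{j,n},
\]
the set $G\cap B_m$ is disjoint from $B_n$ whenever $\zeta^n\ne\zeta^m$. This
happens for infinitely many $n$, and for each of them $P^n(x,G\cap B_m)=0$. By
\eqref{e:aper}, $\nu(G\cap B_m)=0$. As $m$ was arbitrary, \eqref{e:B} gives
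$\nu(G)=0$. Hence $\nu(|g_j|)\to0$ by dominated convergence.

\smallskip\noindent\emph{The case $\zeta=1$.}
Now $v_{j,n}=v_j:=|g_j|-\re g_j$ does not depend on $n$. By \eqref{e:B} and
dominated convergence, $\nu(v_j)\to0$. By \eqref{e:approx},
$v_j\le Tv_j+o(1)V$, so Lemma~\ref{t:null}(ii) gives $\|v_j\|_V\to0$. Since
$\mu(g_j)=0$, it follows that $\mu(|g_j|)=\mu(v_j)\to0$. Hence
$\nu(|g_j|)\to0$ by Lemma~\ref{t:null}(i).
\end{proof}

\section{An Example}\label{s:ex}

We show that \eqref{e:ok} cannot be dropped. It is enough to consider
$b>\delta$. Indeed, $b=\delta$ forces $s=1$, and so $R(x,\cdot)=\nu$, for
$\pi$-almost every $x$. Then $F=\kappa^{-1}(eI-P)RF$ is almost everywhere
constant, which (A2) excludes.

\begin{proposition}[Necessity of the Restriction]\label{t:example}
Let $0<\delta<1$ and $b>\delta$, and let $a$ satisfy $e^a(1-\delta)>1$. There
are a chain and a function $F$ satisfying (A1) and (A2), with these constants
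in (V4), such that $\hP_a$ has no nonzero eigenfunction in $\LV$.
\end{proposition}

\begin{proof}
Let $\X=\{0,1,2,\dots\}$ and $\pi(y)=(1-p)p^y$, with $p>0$ small. Define
\[
P(0,\cdot)=\pi,\qquad P(x,x-1)=1\quad(x\ge1).
\]
Then $\pi$ is invariant and $P^n(x,\cdot)=\pi$ for $n>x$, so the chain is
irreducible and aperiodic. Take $V(x)=(1-\delta)^{-x}$, let $\nu$ be the point
mass at $0$, and put $s(x)=R(x,\{0\})$, so that $s(0)\ge1-p$. Since
$\pi(V)\to1$ as $p\to0$, we can fix $p<\min\{1/2,(1-\delta)^2\}$ with
\begin{equation}\label{e:p}
\pi(V)\le1-\delta+b(1-p)\qquad\text{and}\qquad \pi(V)<e^a(1-\delta).
\end{equation}
We have $PV(x)=(1-\delta)V(x)$ for $x\ge1$, and $PV(0)=\pi(V)$. So (V4) holds,
and $\pi(V^2)<\infty$.

Let $F(x)=x-\E_x[\Phi(1)]$, that is, $F(0)=-p/(1-p)$ and $F(x)=1$ for $x\ge1$.
Then $|F|\le1$ and $\pi(F)=0$. The process $S_n+\Phi(n)-\Phi(0)$ is a
martingale, whose increments have conditional variance $p/(1-p)^2$ at state
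$0$ and zero elsewhere. Hence $\sigma^2=p/(1-p)>0$.

Suppose that $\hP_af=\lambda f$ for some nonzero $f\in\LV$. Then
$e^af(x-1)=\lambda f(x)$ for $x\ge1$. So $\lambda\ne0$, and after scaling,
$f(x)=(e^a/\lambda)^x$. Membership in $\LV$ requires
$|\lambda|\ge e^a(1-\delta)$, and then $|f|\le V$. But the equation at $x=0$
gives $|\lambda|=e^{aF(0)}|\pi(f)|\le\pi(V)$, contradicting \eqref{e:p}.
\end{proof}

For instance, $\delta=1/10$ and $b=1/5$ give $\bar a=(e-1)/3$, and $p=1/20$
then yields a counterexample at $a=\bar a$. The proposition also shows that
the interval in Theorem~\ref{t:main} is the longest possible whenever
$\eta=\delta<1$.

The missing restriction can be located in \cite{KM}. The proof of
Proposition~4.10 there uses $V-\nu(V)+2b_1\le2b_1V$, with
$b_1=b/(e-1+\delta)$. For unbounded $V$ this requires $2b\ge e-1+\delta$,
which implies \eqref{e:ok}. The qualitative content of the original theorem is
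unaffected, since the corrected interval is always a neighborhood of the
origin.

\end{document}
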